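# A short proof of Lusztig's theorem on the restriction of a character sheaf to conjugacy classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig proved that a character sheaf restricts to a shifted local system on every conjugacy class lying over its unipotent support. We deduce this, with the exact shift, from base change, Artin vanishing, and the basic fact that every character sheaf is a summand of a perverse sheaf induced from a cuspidal one. The argument uses no sheaves on centralizers, no generalized Springer theory, and no semisimplicity of restrictions.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p\ge 0$. Sheaves have coefficients in $\overline{\mathbb Q}_\ell$ with $\ell\neq p$, and Tate twists are ignored. Write $g=g_sg_u$ for the Jordan decomposition. For a conjugacy class $D$, let $D_u=\{g_u: g\in D\}$, a unipotent class.

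If $p$ is not bad for $G$, each family $\mathfrak F$ of character sheaves has a *unipotent support* $C$ ([L4, 10.7]; see also [T, §13]). This is a unipotent class, and one of its defining properties is that for every conjugacy class $D'$,

$$
A|_{D'}=0\quad\text{if } A\in\mathfrak F,\ \ \dim D'_u\ge\dim C,\ \ D'_u\ne C. \tag{U}
$$

The main theorem of [L6] is the following.

**Theorem A** (Lusztig [L6, Theorem 0.2]). *Assume that $p$ is not bad for $G$. Let $A\in\mathfrak F$, and let $D$ be a conjugacy class with $D_u=C$. Then $A|_D\cong\mathcal L[\dim D+c]$, where $\mathcal L$ is a local system and $c\in\mathbb N$ depends only on $A$.*

We prove it in the form below. The integer $c=c(A)$, defined in §2, is the same as Lusztig's.

**Theorem B.** *Let $p$ be arbitrary and let $A$ be a character sheaf on $G$. Let $D$ be a conjugacy class such that $A|_{D'}=0$ for every class $D'$ with $D\subset\overline{D'}$ and $\dim D'_u>\dim D_u$. Then*
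$$A|_D\cong\mathcal L[\dim D+c]$$
*for a $G$-equivariant local system $\mathcal L$ on $D$ (possibly zero).*

By (U), Theorem B contains Theorem A. It also contains the variant for arbitrary characteristic stated in [L6, 1.8].

### Previous work

The only proof of Theorem A that I know in the literature is Lusztig's; the result is recalled in his recent survey [L7, §8]. He realizes $A$ as a summand of a perverse sheaf $K$ induced from a cuspidal one. He then shows that $K$ restricts to a shifted semisimple perverse sheaf on each set $\{g: g_s\text{ is conjugate to }\sigma\}$. This takes three substantial results:

1. the description of $K$ near a semisimple element $\sigma$ as a sum, over double cosets, of induced complexes on $Z_G(\sigma)^\circ$ [L5, §16];
2. the fact that the restrictions of these complexes to the unipotent variety do not depend on the central local system [L5, 15.2];
3. the case of the unipotent variety itself [L2, (6.6.1)], which belongs to generalized Springer theory and extends a theorem of Borho and MacPherson [BM].

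He finishes by examining the simple summands of the restriction.

The closest later result is the theorem of Bezrukavnikov and Yom Din [BY] that parabolic induction is $t$-exact on all equivariant complexes. Their proof rests on dimension estimates for intersections of conjugacy classes with parabolic subgroups. One could invoke that theorem in Step 4 below, but the few lines of Lemma 1 make it unnecessary.

### What is new

The contribution is the proof. We replace all of (1)–(3) by one observation. If $i$ is the inclusion of a fibre of the characteristic polynomial map, then equivariance under a central torus of the Levi subgroup gives
$$i^!K\cong i^*K[-2c].$$
On the support of $K$, this fibre is locally cut out by $c$ equations. So Artin vanishing bounds the perverse degrees of $i^*K$ from below and those of $i^!K$ from above, and the two bounds meet. All fibres are treated at once, and the unipotent case is proved rather than quoted.

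The plan of first proving perversity on fibres and then applying (U) is Lusztig's. Comparing $i^*$ with $i^!$ to obtain perversity is a familiar device, used for normally nonsingular inclusions in [GM] and for the fusion product in [MV]. Lemma 1 is a standard consequence of [BBD].

## 2. The facts used

Groups act on themselves by conjugation. We identify complexes on a quotient stack $[X/H]$ with $H$-equivariant complexes on $X$. Perversity always refers to the underlying complex on $X$, and "support" means closed support.

Let $P=LU$ be a Levi decomposition of a parabolic subgroup of $G$. Consider
$$[L/L]\xleftarrow{\ q\ }[P/P]\xrightarrow{\ \pi\ }[G/G].$$
The map $q$ is smooth. The map $\pi$ is proper, being the quotient by $G$ of the map $G\times^PP\to G$, $(x,y)\mapsto xyx^{-1}$. Parabolic induction ([L3, 4.1]; see [BY] for this formulation) is
$$\operatorname{ind}B=\pi_*q^*B\,[2\dim U].$$

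We use one foundational fact about character sheaves. It is also the starting point of Lusztig's proof.

**Cuspidal support** ([L3, 2.18, 3.12, 4.4, 4.8]). *Let $A$ be a character sheaf on $G$. There exist a parabolic subgroup $P=LU$ and a perverse sheaf $B$ on $L$ (a cuspidal character sheaf) with the following properties, where $Z$ is the connected centre of $L$.*

* **(a)** *For some $n\ge1$ invertible in $k$, $B$ is equivariant for the action $(x,z)\cdot l=z^nxlx^{-1}$ of $L\times Z$ on $L$, and its support is the closure of one orbit.*
* **(b)** *The complex $K=\operatorname{ind}B$ is perverse on $G$, and $A$ is a direct summand of it.*

Fix such data for $A$ once and for all, and put
$$c=\dim Z.$$

Besides the usual formalism of constructible sheaves, we use three classical facts.

* **Artin vanishing.** If $j$ is an open immersion that is an affine morphism, then $j_!$ is $t$-exact for the perverse $t$-structure [BBD, 4.1.3].
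* Semisimple conjugacy classes in any linear algebraic group are closed [Bo, 9.2].
* A connected reductive group has finitely many unipotent classes [L1].

Finally, fix a closed embedding $G\subset GL_d$, and let $\chi:G\to\mathbb A^d$ send an element to its characteristic polynomial. The map $\chi$ is constant on closures of conjugacy classes, satisfies $\chi(g)=\chi(g_s)$, and has finite fibres on any torus.

Each fibre of $\chi$ is therefore a finite union of conjugacy classes. Indeed, there are finitely many possibilities for $g_s$ up to conjugacy, and then finitely many for the class of $g_u$ in $Z_G(g_s)^\circ$.

## 3. Perversity on the fibres of $\chi$

**Lemma 1.** *Let $M$ be a perverse sheaf on $G$ such that $\chi(\operatorname{supp}M)$ lies in a closed subset $V\subset\mathbb A^d$ of dimension at most $c$. Let $i:F\to G$ be the inclusion of a fibre of $\chi$. Then*
$$i^*M[-c]\in{}^pD^{\ge0}\qquad\text{and}\qquad i^!M[c]\in{}^pD^{\le0}.$$

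*Proof.* On any variety, let $h$ be the inclusion of the zero set of one regular function, and let $j$ be the inclusion of its complement. Artin vanishing and the triangle
$$j_!j^*E\to E\to h_*h^*E\xrightarrow{+1}$$
show that $h^*$ sends ${}^pD^{\ge r}$ into ${}^pD^{\ge r-1}$. Hence restriction to the zero set of $c$ functions sends perverse sheaves into ${}^pD^{\ge-c}$.

Noether normalization gives a map $V\to\mathbb A^c$ with finite fibres. Thus $F\cap\operatorname{supp}M$ is open and closed in a fibre of the composite $\operatorname{supp}M\to V\to\mathbb A^c$. That fibre is the zero set of $c$ functions on $\operatorname{supp}M$, which proves the first assertion. The second follows by applying the first to the Verdier dual of $M$. ∎

**Proposition 2.** *For every fibre $F$ of $\chi$, the complex $A|_F[-c]$ is perverse.*

*Proof.* By (b), it suffices to prove this for $K$. Let $i:F\to G$ and $i_L:F\cap L\to L$ be the inclusions, and let $L'$ be the derived group of $L$. In Steps 1 and 2, all maps and isomorphisms are $L$-equivariant.

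**Step 1. If $e:N\to L$ is the inclusion of a coset of $L'$, then $e^!B\cong e^*B[-2c]$.**

The map
$$m:Z\times N\to L,\qquad (z,l)\mapsto z^nl,$$
is a translate of a central isogeny $Z\times L'\to L$. It is therefore a finite universal homeomorphism followed by a finite étale map, so $m^!\cong m^*$.

Let $\rho:Z\times N\to N$ be the projection, so that $\rho^!\cong\rho^*[2c]$. By (a), $m^*B\cong\rho^*e^*B$. The section $\tau(l)=(1,l)$ satisfies $m\tau=e$ and $\rho\tau=\mathrm{id}$. Hence
$$e^!B\cong\tau^!m^*B\cong\tau^!\rho^*e^*B\cong\tau^!\rho^!e^*B[-2c]\cong e^*B[-2c].$$

**Step 2. We have $i_L^!B\cong i_L^*B[-2c]$.**

By (a), the support $X$ of $B$ is the closure of $ZO$, where $O$ is the $L$-conjugacy class of some $a\in L$. The set $Z\overline O$ is closed, being the image of $Z\times\overline O$ under the finite map $m$ for $N=L'a$. So
$$X=\bigcup_{z\in Z}z\overline O .$$

Each set $z\overline O$ lies in a single coset of $L'$ and in a single fibre of $\chi$, namely those containing $za$. A given coset contains $za$ for only finitely many $z$, because $Z\cap L'$ is finite. The same holds for a given fibre of $\chi$, because $\chi(za)=\chi(za_s)$ and $Za_s$ lies in a torus.

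Consequently $X\cap F$ meets only finitely many cosets $N$, and each $X\cap N$ meets only finitely many fibres of $\chi$. The sets $X\cap F\cap N$ therefore partition $X\cap F$, and each is open and closed both in $X\cap F$ and in $X\cap N$. Restrict the isomorphisms of Step 1 to these sets and take their direct sum. This gives the claim.

**Step 3. We have $i^!K\cong i^*K[-2c]$.**

For $l\in L$ and $v\in U$ we have $\chi(lv)=\chi(l)$, since conjugation by a suitable cocharacter of $Z$ contracts $U$ to $1$. Thus $F\cap P=(F\cap L)U$, and the induction diagram restricts to
$$[(F\cap L)/L]\xleftarrow{\ q_F\ }[(F\cap P)/P]\xrightarrow{\ \pi_F\ }[F/G].$$
Up to nilpotents, $q_F$ and $\pi_F$ are the base changes of $q$ and $\pi$ along $i_L$ and $i$. Since $q$ is smooth and $\pi$ is proper, base change gives
$$
i^*K\cong\pi_{F*}\,q_F^*\,i_L^*B\,[2\dim U],\qquad
i^!K\cong\pi_{F*}\,q_F^*\,i_L^!B\,[2\dim U]. \tag{$*$}
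$$
Now apply Step 2.

**Step 4. Conclusion.**

By $(*)$, $K$ vanishes on every fibre of $\chi$ that misses $X$. So $\chi(\operatorname{supp}K)$ lies in the closure of $\chi(X)=\chi(Za)$, which has dimension at most $c$. Since $K$ is perverse, Lemma 1 applies to it. With Step 3, it shows that
$$i^*K[-c]\cong i^!K[c]$$
lies in both ${}^pD^{\ge0}$ and ${}^pD^{\le0}$. ∎

## 4. Proof of Theorem B

We need an elementary fact about conjugacy classes. It is used without proof in [L6, 1.7], and we include a proof for completeness.

**Lemma 3.** *If $D\ne D'$ are conjugacy classes with $D\subset\overline{D'}$, then $\dim D_u<\dim D'_u$.*

*Proof.* Both classes lie in one fibre $F$ of $\chi$. For $g\in F$, the matrix $g_s$ is a fixed polynomial in $g$, depending only on the characteristic polynomial. So $\nu(g)=g_u$ defines an equivariant morphism $\nu:F\to G$. It follows that $D_u\subset\overline{D'_u}$, and it remains to exclude $D_u=D'_u$.

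Suppose $D_u=D'_u$, so that $Y=\nu^{-1}(D'_u)$ contains both $D$ and $D'$. Let $su$ be the Jordan decomposition of an element of $D'$. The conjugation map
$$G\times\nu^{-1}(u)\to Y$$
is open and surjective, being a base change of the flat orbit map $G\to D'_u$. The preimage of $D'$ under it is $G\times Su$, where $S$ is the conjugacy class of $s$ in $Z_G(u)$. As $s$ is semisimple, $S$ is closed. Hence $D'$ is closed in $Y$, and $D\subset\overline{D'}\cap Y=D'$, a contradiction. ∎

*Proof of Theorem B.* Let $F$ be the fibre of $\chi$ containing $D$. Let $\Omega\subset F$ be the union of the classes $D'$ with $D\subset\overline{D'}$. Since $F$ has finitely many classes, $\Omega$ is open in $F$, and $D$ is closed in $\Omega$.

By Proposition 2, $A|_\Omega[-c]$ is perverse. By Lemma 3 and the hypothesis, it vanishes outside $D$. So $A|_D[-c]$ is perverse on $D$. Its cohomology sheaves are equivariant on a homogeneous space, hence are local systems. A perverse sheaf with this property on the smooth variety $D$ has the form $\mathcal L[\dim D]$. Therefore
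$$A|_D\cong\mathcal L[\dim D+c].$$
The integer $c=\dim Z$ was fixed in terms of $A$ alone. This proves Theorem B, and with it Theorem A. ∎

## References

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BY] R. Bezrukavnikov, A. Yom Din, *On parabolic restriction of perverse sheaves*, Publ. Res. Inst. Math. Sci. 57 (2021), 1089–1107; arXiv:1810.03297.

[Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

[BM] W. Borho, R. MacPherson, *Représentations des groupes de Weyl et homologie d'intersection pour les variétés nilpotentes*, C. R. Acad. Sci. Paris 292 (1981), 707–710.

[GM] M. Goresky, R. MacPherson, *Intersection homology II*, Invent. Math. 72 (1983), 77–129.

[L1] G. Lusztig, *On the finiteness of the number of unipotent classes*, Invent. Math. 34 (1976), 201–213.

[L2] G. Lusztig, *Intersection cohomology complexes on a reductive group*, Invent. Math. 75 (1984), 205–272.

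[L3] G. Lusztig, *Character sheaves I*, Adv. Math. 56 (1985), 193–237.

[L4] G. Lusztig, *A unipotent support for irreducible representations*, Adv. Math. 94 (1992), 139–179.

[L5] G. Lusztig, *Character sheaves on disconnected groups III*, Represent. Theory 8 (2004), 125–144.

[L6] G. Lusztig, *Restriction of a character sheaf to conjugacy classes*, Bull. Math. Soc. Sci. Math. Roumanie 58 (2015), 297–309; arXiv:1204.3521.

[L7] G. Lusztig, *A survey of character sheaves*, arXiv:2606.13545 (2026).

[MV] I. Mirković, K. Vilonen, *Geometric Langlands duality and representations of algebraic groups over commutative rings*, Ann. of Math. 166 (2007), 95–143.

[T] J. Taylor, *Generalized Gelfand–Graev representations in small characteristics*, Nagoya Math. J. 224 (2016), 93–167; arXiv:1408.1643.
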